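\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.2cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

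\begin{document}

\title[Fluctuations in the number of nodal points]{Fluctuations in the number of nodal points\\ on planar metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variance of the nodal surplus of a large planar metric graph with rationally independent edge lengths, no loops, and degrees at least three is bounded below by a constant multiple of its first Betti number. This is the lower bound conjectured by Alon, Band and Berkolaiko. Planarity can be replaced by the exclusion of any fixed minor, and lattices of all dimensions are covered as well.

The proof carries over to deterministic eigenfunctions the method by which Nazarov and Sodin estimated the fluctuations in the number of nodal lines of Gaussian spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected metric graph with first Betti number $\beta$, and let $f_n$ be the $n$th eigenfunction of its Laplacian. Generically, $f_n$ has $n-1+\sigma_n$ zeroes, where the \emph{nodal surplus} $\sigma_n$ lies between $0$ and $\beta$ \cite{GSW,Ber}. If the edge lengths are rationally independent, the sequence $(\sigma_n)$ has a limiting distribution. A random variable $\sigma$ with this distribution has mean $\beta/2$ \cite{ABB1}. Developing a suggestion of Gnutzmann, Smilansky and Weber \cite{GSW}, Alon, Band and Berkolaiko conjectured that
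\begin{equation}\label{eq:conj}
C^{-1}\beta\le \Var[\sigma]\le C\beta
\end{equation}
for all graphs with large $\beta$ and all such lengths; see \cite[Conjecture~3.1]{ABB2} and the recent survey \cite[Section~4.3.1]{BG}. Their conjecture also has a part about the limit law of $\sigma$, which we do not discuss.

The estimates \eqref{eq:conj} were proved for graphs with disjoint cycles \cite{ABB1}, and for graphs with a single vertex of degree greater than one or with two vertices joined by parallel edges \cite{ABB2}. In these examples the surplus is, up to a small error, an explicit sum of uncorrelated terms. For ladders and square lattices the evidence in \cite{ABB2} is numerical. For the square lattice we know of no earlier proof even that the variance is unbounded.

Here we establish the lower bound in \eqref{eq:conj} for all planar graphs with no loops and no vertices of degree less than three, and more generally for such graphs with an excluded minor. This is not the whole of \eqref{eq:conj}: we say nothing about the upper bound, and our method does not reach sparse expanders.

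The plan of the proof comes from Nazarov and Sodin \cite{NS}, who showed that the variance of the number of nodal lines of a random spherical harmonic is at least a power of its degree. They make a small independent Gaussian perturbation and freeze part of the randomness. What remains are two-state switches located where the nodal set is nearly degenerate, and planarity supplies many disjoint places where a switch changes the count. An eigenfunction of a graph is not Gaussian and depends non-locally on every edge, so that our switches remain dependent after the freezing. Most of the work goes into showing that this dependence is harmless.

\section{The set-up and the main result}

We call a graph $\Gamma=(\mathcal V,\cE)$ \emph{admissible} if it is finite and connected, has no loops, and all its degrees are at least $3$. Multiple edges are allowed. Put $\beta=|\cE|-|\mathcal V|+1$. Each edge $e$ is an interval of length $\ell_e$, and the numbers $\ell_e$ are linearly independent over the rationals. The Laplacian acts as $-{\rm d}^2/{\rm d}x^2$ on continuous functions whose outgoing derivatives sum to zero at each vertex.

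An eigenfunction is \emph{generic} if its eigenvalue is simple and it vanishes at no vertex. For a generic $f_n$, let $\sigma_n$ be the number of its zeroes minus $n-1$. By \cite[Theorem~2.1]{ABB1}, each value $s$ has a limiting frequency among the generic indices $n$. This frequency is, by definition, $\bP\{\sigma=s\}$.

\begin{theorem*}
For each $t$ there exist $c>0$ and $\beta_0$ with the following property. If an admissible graph has no $K_t$ minor and $\beta\ge\beta_0$, then, for all rationally independent edge lengths,
\[
\Var[\sigma]\ge c\beta .
\]
\end{theorem*}

Planar graphs have no $K_5$ minor, so for them $c$ and $\beta_0$ are numerical constants. The theorem also applies to graphs on any fixed surface. In particular, it covers the periodic ladders and the periodic square lattices tested in \cite{ABB2}. Lattices of higher dimension contain large complete minors; they are treated in the last section.

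\section{Main steps in the proof}

The surplus of an eigenfunction with eigenvalue $k^2$ is determined by the \emph{phases} $\kappa_e=k\ell_e \bmod 2\pi$. All but one of them may be regarded as independent uniform random variables. Suppose that the phases along some cycle are all close to zero. Then the cycle is nearly resonant, and reversing the sign of its largest phase should change the surplus by one. Such phases are our \emph{switches}. They play the part of the saddle points with small critical values in \cite{NS}.

Turning a switch moves the eigenfunction on the entire graph, and the zeroes created far away might cancel the jump. To control this, we find linearly many disjoint \emph{blocks} of bounded size in the graph (Section~\ref{sec:many}), and freeze the eigenfunction and its derivatives on their boundaries. The blocks then interact only through a Jacobian, the absolute value of a determinant. In Section~\ref{sec:freeze} we freeze \emph{two} solutions of the eigenvalue equation, perturbed by a small Gaussian noise. Now the Jacobian is the square of the determinant. As a result,
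\begin{itemize}
\item \emph{up to a small error, the expected response of the rest of the graph is a rational function of the switches, of degree independent of $\Gamma$.}
\end{itemize}
Changing the power of a determinant by means of an auxiliary Gaussian field is familiar from lattice gauge theory \cite{WP}.

The frozen data impose constraints on the switches of a block, whose number is proportional to the size of its boundary. In Section~\ref{sec:signs} we show that a sum of signs cannot be imitated by a rational function when there are more than twice as many signs as constraints. This is a quantitative form of a principle from the theory of fans in real algebraic geometry \cite{ABR}. The count of leading exponents in its proof is that of the theory of Newton--Okounkov bodies \cite{KK}.

Finally, we reveal the blocks one by one. Each increment of the resulting martingale has variance bounded away from zero (Sections~\ref{sec:thick} and~\ref{sec:bundles}), and these variances add up.

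\section{Notation}

\begin{itemize}
\item We identify a real symmetric matrix $M$ with its quadratic form $M[f]$. The number of its negative eigenvalues is $\ind M$.
\item $\sgn x=1$ for $x\ge0$, and $\sgn x=-1$ for $x<0$.
\item $\osc_I f=\max_I f-\min_I f$.
\item The constants $c$, $C$, and those implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$, may depend on the block or on the integer parameters under discussion. They never depend on the rest of $\Gamma$ or on the lengths. We write $a\ll b$ if $a/b$ is below a sufficiently small constant of this kind.
\end{itemize}

\section{Preliminaries}

\subsection{The vertex matrix}

Suppose that $\sin\kappa_e\ne0$, and put $x_e=\tan(\kappa_e/2)$. With the edge $e=uv$ we associate the quadratic form
\begin{equation}\label{eq:form}
\fm_e[f]=\frac{(f(u)-f(v))^2}{2x_e}-\frac{x_e(f(u)+f(v))^2}{2}
=\frac{(f(u)^2+f(v)^2)\cos\kappa_e-2f(u)f(v)}{\sin\kappa_e}
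\end{equation}
on functions $f\colon\mathcal V\to\bR$. For $A\subset\cE$, let $M_A=\sum_{e\in A}\fm_e$, and let $\nu_A(f)$ be the number of edges $e=uv$ in $A$ with $\sgn f(u)\,\sgn f(v)\sin\kappa_e<0$.

Two consequences of \eqref{eq:form} will be used repeatedly.
\begin{itemize}
\item[(a)] The coefficients of $x_e$ and $1/x_e$ have rank one. Hence every minor of $M_A$, multiplied by $x_e$, is a polynomial of degree at most $2$ in $x_e$.
\item[(b)] $M_A$ is a rational function of the variables $z_e=e^{{\rm i}\kappa_e}$, equal to $-{\rm i}\diag(\deg_A v)$ at $z=0$. Hence its principal submatrices on vertices incident to $A$ are invertible for almost all phases.
\end{itemize}

The following formula is standard.

\begin{lemma}\label{lem:formula}
Let $f$ be a generic eigenfunction with eigenvalue $k^2$, and let $\sin k\ell_e\ne0$ for all $e$. Then $M_\cE f=0$, and the surplus of $f$ equals $\nu_\cE(f)-\ind M_\cE$.
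\end{lemma}

\noindent{\em Proof}: For a solution of $-g''=k^2g$ on $e=uv$, the outgoing derivative at $u$ is $-k(\fm_eg)(u)$. This gives $M_\cE f=0$. With respect to the form $\int (g'^2-k^2g^2)$, the space $H^1(\Gamma)$ is the orthogonal sum of the spaces $H^1_0(e)$ and the space of edgewise solutions. On the latter, the form equals $kM_\cE$. So there are $\sum_e\lfloor k\ell_e/\pi\rfloor+\ind M_\cE$ eigenvalues below $k^2$. On the other hand, $f$ has $\lfloor k\ell_e/\pi\rfloor+\nu_{\{e\}}(f)$ zeroes on $e$. \hfill$\Box$

\subsection{The Barra--Gaspard measure}\label{subsec:BG}

Let $\Sigma\subset(\bR/2\pi\bZ)^\cE$ be the set of phases for which there is an eigenfunction, and let $\Sigma^g$ be its subset on which the eigenfunction is generic. We use the following facts, which originate in \cite{BaG,CdV} and are proved in \cite[Section~3 and Appendix~A]{ABB1}.
\begin{itemize}
\item \emph{$\Sigma^g$ is a smooth hypersurface whose normal $\hat n$ has positive coordinates. In the absence of loops, $\Sigma\setminus\Sigma^g$ has zero surface measure.}
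\item \emph{The law of $\sigma$ is the law of the surplus under the probability measure on $\Sigma^g$ proportional to $\langle\hat n,\ell\rangle\,{\rm d}S$.}
\end{itemize}
The measure $\hat n_{e_0}\,{\rm d}S$ is the lift of the Lebesgue measure in the phases other than $\kappa_{e_0}$. For almost all values of these phases, the points of $\Sigma$ above them belong to $\Sigma^g$. Since $\hat n$ is never a coordinate vector, these points also satisfy $\sin\kappa_{e_0}\neq0$.

Fix an edge $e_0=v_1v_2$, and from now on put $M=M_{\cE\setminus\{e_0\}}$. Let $D$ be the Schur complement of $M$ onto $\{v_1,v_2\}$. A vector $\phi\in\bC^2$ of values at $v_1,v_2$ has a unique extension $f$ with $Mf=0$ at all other vertices. It is an eigenfunction exactly when its outgoing derivatives along $e_0$ are $kD\phi$, that is, when
\[
(D-{\rm i})\phi=-e^{{\rm i}\kappa_{e_0}}J(D+{\rm i})\phi ,
\]
where $J$ interchanges the two coordinates. Thus $(D-{\rm i})\phi$ must be an eigenvector of the unitary matrix $J(D+{\rm i})(D-{\rm i})^{-1}$.

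We conclude that there are almost surely two admissible values of $\kappa_{e_0}$. Order them in $(0,2\pi)$, and denote the corresponding real vectors by $\phi_1(D)$ and $\phi_2(D)$. They can be normalized so that
\begin{equation}\label{eq:ON}
(D-{\rm i})\phi_1,\ (D-{\rm i})\phi_2\quad\text{is an orthonormal basis of }\bC^2 .
\end{equation}
Up to sign, they are continuous at every $D$ for which the two values are distinct and different from $0$ and $\pi$. For other $D$ we define them in any measurable way.

\medskip\noindent\underline{Summary}: The law of $\sigma$ is a mixture, over $e_0\in\cE$, of the laws of random variables $\sigma_{e_0}$. To sample $\sigma_{e_0}$, take independent uniform phases on $\cE\setminus\{e_0\}$ and an independent uniform $j\in\{1,2\}$, and compute the surplus of the $j$th eigenfunction. In particular, $\Var[\sigma]\ge\min_{e_0}\Var[\sigma_{e_0}]$.

\subsection{Patches, bundles and blocks}

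Let $I$ be a non-empty proper subset of $\mathcal V$ which induces a connected subgraph. The set $A$ of all edges incident to $I$ is called a \emph{patch}. The vertices of $I$ are its \emph{inner} vertices, and the other endpoints of its edges form its \emph{boundary} $B$. A single edge also counts as a patch, with $I=\varnothing$ and $|B|=2$. A patch is \emph{thick} if $|A|\ge42|B|$.

A \emph{bundle} is a union of $N$ edge-disjoint patches which have the same boundary and are isomorphic by maps fixing that boundary pointwise. Here $N$ is the number that Lemma~\ref{lem:bundle} below assigns to this isomorphism type. A \emph{block} is a thick patch or a bundle.

Given the values of $f$ on the boundary of a patch or a block $A$, its \emph{extension} to the inner vertices is defined by the equations $M_Af=0$ at these vertices. We denote by $M_I$ the submatrix of $M_A$ on the inner vertices, and by $\Lambda_A$ the Schur complement of $M_A$ onto $B$.

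\section{Perturbing and freezing}\label{sec:freeze}

\subsection{The perturbation}

Let $A_1,\dots,A_n$ be edge-disjoint blocks that do not contain $e_0$. Write $B_i$ for their boundaries, and put $\Lambda_i=\Lambda_{A_i}$. Let $A_0$ consist of the remaining edges other than $e_0$. Let $\cO$ be the set of vertices that are inner to no block. It contains $v_1$, $v_2$ and all the $B_i$. Put
\[
\cO'=\cO\setminus\{v_1,v_2\},\qquad \Lambda=M_{A_0}+\Lambda_1+\dots+\Lambda_n ,
\]
and let $\Lambda'$ be the submatrix of $\Lambda$ on $\cO'$.

Take $\e>0$ and standard Gaussian row vectors $\eta(v)\in\bR^2$, $v\in\cO'$, independent of each other, of the phases, and of $j$. Define $Z\colon\cO\to\bR^2$ by
\begin{equation}\label{eq:Z}
Z(v_1)=(1,0),\qquad Z(v_2)=(0,1),\qquad \Lambda Z=\e\eta\quad\text{on }\cO',
\end{equation}
and extend it to the inner vertices. Let $D_\e$ be the symmetric part of the $2\times2$ matrix formed by the rows $v_1$, $v_2$ of $\Lambda Z$. Put
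\[
f=Z\phi_j(D_\e),\qquad \widehat\sigma_\e=\nu_{\cE\setminus\{e_0\}}(f)-\ind M .
\]
For $\e=0$ we have $D_0=D$, and $f$ is the $j$th eigenfunction. It vanishes at no vertex, so $\widehat\sigma_\e\to\widehat\sigma_0$ almost surely and boundedly as $\e\to0$. Since $\fm_{e_0}$ has rank $2$, Lemma~\ref{lem:formula} gives
\begin{equation}\label{eq:three}
|\widehat\sigma_0-\sigma_{e_0}|\le3 .
\end{equation}

\subsection{The frozen data}

Let $\cF_0$ be generated by $j$, the phases on $A_0$, the values $Z|_\cO$, and the matrices $Y_i=\Lambda_iZ|_{B_i}$, $1\le i\le n$. Both $\Lambda Z$ and $f|_\cO$ are $\cF_0$-measurable. Let $\cF_i$ be generated by $\cF_0$ and the phases on $A_1,\dots,A_i$, and put
\[
\Delta_i=\bE[\widehat\sigma_\e\,|\,\cF_i]-\bE[\widehat\sigma_\e\,|\,\cF_{i-1}] .
\]

Fix $i$. We denote by $\fd$ the collection of variables that generates $\cF_{i-1}$. We denote by $\omega$ the collection consisting of $j$, $\eta$, and all the phases outside $A_i$. Note that $\omega$ is independent of the phases on $A_i$.

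\begin{lemma}\label{lem:frozen}
{\rm(i)} Almost surely, $\fd$ is a function of $(\omega,\Lambda_i)$, and also a function of $(\omega,Z|_{B_i},Y_i)$.

\smallskip\noindent{\rm(ii)} There are probability measures $\pi_\fd$ on the phases of $A_{i+1},\dots,A_n$, depending only on $\fd$, such that, for each bounded function $\Phi$ of $\fd$ and the phases on $A_i,\dots,A_n$,
\begin{equation}\label{eq:cond}
\bE[\Phi\,|\,\cF_i]=\frac{\int\Phi\,(\det\Lambda')^2\,{\rm d}\pi_\fd}{\int(\det\Lambda')^2\,{\rm d}\pi_\fd}\,.
\end{equation}
The denominator is almost surely finite and positive.
\end{lemma}

\noindent{\em Proof}: The first claim in (i) is immediate from \eqref{eq:Z}. For the second, note that the equations \eqref{eq:Z} at the vertices of $\cO'\setminus B_i$ do not involve $\Lambda_i$. By (b), they determine $Z|_\cO$ from $Z|_{B_i}$ and $\omega$.

To prove (ii), let $\bP_0$ be the law under which the phases and $j$ are as before, while $Z|_{\cO'}$ is an independent standard Gaussian array. The map $Z|_{\cO'}\mapsto(\Lambda Z)|_{\cO'}$ is affine, and its linear part acts as $\Lambda'$ on each of the two columns. Therefore the true law of the phases, $j$ and $Z|_{\cO'}$ has density $\rho\cdot(\det\Lambda')^2$ with respect to $\bP_0$. Here $\rho>0$ is a function of $Z|_{\cO'}$ and $(\Lambda Z)|_{\cO'}$, so it is $\cF_0$-measurable.

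Given $Z|_\cO$, each $Y_l$ depends only on the phases on $A_l$. Hence, under $\bP_0$, the blocks are conditionally independent given $\cF_0$. Take for $\pi_\fd$ the product of these conditional laws over $l>i$. Then \eqref{eq:cond} is the Bayes formula. \hfill$\Box$

\medskip The next three sections are devoted to the following estimate.

\begin{lemma}\label{lem:increment}
$\liminf_{\e\to0}\bE[\Delta_i^2]\ge c$, where $c>0$ depends only on the isomorphism type of the block $A_i$ with its boundary.
\end{lemma}

\section{Sums of signs and rational functions}\label{sec:signs}

No graphs appear in this section. We say that a random $x\in\bR^m$ is \emph{log-uniform on} $[a,a+L]$ if the variables $\sgn x_e$ and $\log|x_e|$ are all independent, the former uniform on $\{\pm1\}$ and the latter uniform on $[a,a+L]$.

\begin{lemma}\label{lem:signs}
For any positive integers $m$, $p$, $d$ with $m>2p$, there exist $L$ and $c_1>0$ such that the following holds. Let $x$ be log-uniform on $[a,a+L]$, $a\in\bR$. Let $\Xi=(P_1/P_0,\dots,P_p/P_0)$, where the $P_l$ are real polynomials of degree at most $d$. Let $\cN\subset\bR^p$ be a Borel set with $\bP\{\Xi(x)\in\cN\}\ge\frac1{10}$. Suppose that a measurable function $G$ satisfies
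\begin{equation}\label{eq:G}
G(x)=\frac12\sum_{e=1}^m s_e(\xi)\sgn x_e+\frac{U_\xi(x)}{W_\xi(x)},\qquad \xi=\Xi(x),
\end{equation}
for almost all $x\in\Xi^{-1}\cN$, where $s_e(\xi)=\pm1$, the polynomials $U_\xi,W_\xi$ have degree at most $d$, and $W_\xi(x)\ne0$. Then $\bE|G(x)|\ge c_1$.
\end{lemma}

The dependence of $s_e$, $U$ and $W$ on $\xi$ is arbitrary. We will join different orthants by complex annuli lying in the fibres of $\Xi$, and apply the following fact on each annulus.

\begin{lemma}\label{lem:montel}
Let $\Omega=\{\tau\in\bC\colon|\log|\tau||<\rho\}$. Let $r$ be a meromorphic function in $\Omega$ which is constant or takes each finite value at most $K$ times. Let $b(\tau)=b_\pm$ for $\pm\tau>0$, where $|b_\pm|\le m$ and $|b_+-b_-|\ge1$. Then
\[
\int_{\Omega\cap\bR}|r+b|\,\frac{{\rm d}\tau}{|\tau|}\ge c(\rho,K,m)>0 .
\]
\end{lemma}

\noindent{\em Proof}: For constant $r$ this is clear. Suppose that the integrals tend to zero along a sequence of non-constant functions. Passing to a subsequence, we may assume that $b_\pm$ converge, and that the points at which $r\in\{0,1,2\}$ accumulate in $\Omega$ only on a finite set $F$. By Montel's theorem, a further subsequence converges on $\Omega\setminus F$ to a meromorphic function or to $\infty$. The limit equals two different constants on two real intervals. This is impossible, since $\Omega\setminus F$ is connected. \hfill$\Box$

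\subsection{Beginning the proof of Lemma~\ref{lem:signs}}

Let $q\le p$ be the transcendence degree of the field $\bR(\Xi)$. We may assume that the first $q$ components of $\Xi$ are algebraically independent. If $q=0$, then $\Xi$ is constant, and we go directly to Section~\ref{subsec:flip}, with all boxes good and $\chi$ the identity map.

Otherwise, fix $N=N(p,d)$ such that $\binom{N+q}{q}>(Nd+1)^{q-1}$. The polynomials
\[
P_0^{N-n_1-\dots-n_q}P_1^{n_1}\cdots P_q^{n_q},\qquad n_1+\dots+n_q\le N,
\]
span a space $\mathcal L$ of dimension $\binom{N+q}q$. Let $w_S$ be its Pl\"ucker coordinates in the basis of monomials. They are indexed by sets $S\subset\{0,\dots,Nd\}^m$ of cardinality $\dim\mathcal L$.

Take an integer $L$, and divide $[a,a+L]^m$ into unit cubes. The set of $x$ with $(\log|x_e|)_e$ in one of these cubes will be called a \emph{box}; it meets all the orthants. Let $u$ be the centre of the cube. After the rescaling $x_e\mapsto e^{u_e}x_e$, the box becomes $\cB=\bR^m\cap\bA_{1/2}$, where
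\[
\bA_t=\{z\in\bC^m\colon|\log|z_e||<t\text{ for all }e\},
\]
and the Pl\"ucker coordinates become $w_Se^{\langle u,\Sigma S\rangle}$, with $\Sigma S=\sum_{\alpha\in S}\alpha$.

Fix a small $\varrho>0$. Call the box \emph{good} if, for any two non-zero rescaled coordinates with $\Sigma S\ne\Sigma S'$, the smaller in absolute value is at most $\varrho$ times the larger. The centres of the other boxes lie within distance $\log(1/\varrho)$ of a bounded number of hyperplanes. So, once $\varrho$ is fixed, we can choose $L$ so that at least $98\%$ of the boxes are good.

\subsection{Straightening the fibres}

Consider a good box, rescaled as above, and let $S$ index the largest Pl\"ucker coordinate. Then $\mathcal L$ has a basis
\[
Q_\alpha=x^\alpha+\sum_{\alpha'\notin S}c_{\alpha\alpha'}x^{\alpha'},\qquad\alpha\in S .
\]
Up to sign, $c_{\alpha\alpha'}$ is the ratio of the coordinates indexed by $(S\setminus\{\alpha\})\cup\{\alpha'\}$ and by $S$. Hence $|c_{\alpha\alpha'}|\le\varrho$.

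By the choice of $N$, the set $S$ lies in no affine subspace of dimension $q-1$. Choose affinely independent $\alpha_0,\dots,\alpha_q\in S$, and put $a_l=\alpha_l-\alpha_0$. The functions $g_l=Q_{\alpha_l}/Q_{\alpha_0}$, $1\le l\le q$, belong to $\bR(\Xi)$. On $\bA_4$ they have the form $g_l=x^{a_l}e^{h_l}$, where $h_l=O(\varrho)$ is holomorphic, and real at real points.

Choose a set $\mathcal J$ of $q$ indices for which the matrix $(a_{le})_{e\in\mathcal J}$ is invertible. Define $\psi_e=O(\varrho)$ by $\sum_{e\in\mathcal J}a_{le}\psi_e=h_l$, and put $\psi_e=0$ for $e\notin\mathcal J$. For small $\varrho$, the contraction principle shows that the map $x\mapsto(x_ee^{\psi_e(x)})_e$ has a holomorphic inverse $\chi$ on $\bA_2$. This inverse is real at real points, is $O(\varrho)$-close to the identity in $C^1$, and satisfies
\begin{equation}\label{eq:straight}
g_l(\chi(z))=z^{a_l},\qquad \chi_e(z)=z_e\quad(e\notin\mathcal J).
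\end{equation}
In particular, $g_1,\dots,g_q$ are algebraically independent. Therefore each component of $\Xi$ is algebraic over $\bR(g_1,\dots,g_q)$.

\subsection{Flipping the signs}\label{subsec:flip}

Let $\mathbb L$ be the lattice of all $v\in\bZ^m$ orthogonal to $a_1,\dots,a_q$. It is primitive and has rank $m-q$. So the sign vectors $((-1)^{v_e})_e$, $v\in\mathbb L$, form a group $H$ of order $2^{m-q}$. Choose a set $\mathbb L_0\subset\mathbb L$ of representatives of $H$. Since there are boundedly many possibilities for $\mathbb L$, these representatives can be taken bounded.

The $m$ coordinate functions generate the dual group of $H$. Hence more than $m/2$ distinct non-trivial characters occur among them, and one of these occurs exactly once. By the linear independence of characters,
\begin{equation}\label{eq:nonconst}
\text{for any choice of signs, the function }\textstyle\sum_e\pm h_e\text{ is not constant on }H .
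\end{equation}

Put $\rho_1=10^{-3}/m$ and $\cB'=\bR^m\cap\bA_{1/2-2\rho_1}$. Let $\Omega$ be the annulus of Lemma~\ref{lem:montel}, with $\rho$ so small that $\rho|v_e|\le\rho_1$ for all $v\in\mathbb L_0$. For $z\in\cB'$ and $v\in\mathbb L_0$, consider the curve
\[
\gamma(\tau)=\chi(\tau^{v_1}z_1,\dots,\tau^{v_m}z_m),\qquad\tau\in\Omega .
\]
If $\varrho$ is small, then $\gamma(\tau)\in\cB$ for real $\tau$, and $\chi(\cB')$ carries at least $99\%$ of the measure of $\cB$. By \eqref{eq:straight}, the functions $g_l$ are constant along $\gamma$. Hence, for almost every $z$, each component of $\Xi\circ\gamma$ takes finitely many values, and so is constant.

\subsection{Completing the proof of Lemma~\ref{lem:signs}}

Take $z\in\cB'$ with $\xi=\Xi(\chi(z))\in\cN$. Discarding a null set of such $z$, we may assume that \eqref{eq:G} holds, with this $\xi$, at $\gamma(\tau)$ for all $v\in\mathbb L_0$ and almost all real $\tau\in\Omega$. By \eqref{eq:nonconst}, for some $v\in\mathbb L_0$ the first term in \eqref{eq:G} takes different values for $\tau>0$ and for $\tau<0$. They differ by an integer.

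Put $r=(U_\xi/W_\xi)\circ\gamma$, and suppose that $r$ is not constant. A solution of $r(\tau)=w$ gives a solution $(\tau,x)=(\tau,\gamma(\tau))$ of the system
\[
x_e=\tau^{v_e}z_e\ \ (e\notin\mathcal J),\qquad Q_{\alpha_l}(x)=z^{a_l}Q_{\alpha_0}(x)\ \ (1\le l\le q),\qquad U_\xi(x)=wW_\xi(x).
\]
The first $m$ equations locally define the graph of $\gamma$, so this solution is isolated. By B\'ezout's theorem, $r$ takes each finite value a bounded number of times. Thus Lemma~\ref{lem:montel} applies, and
\[
\sum_{v\in\mathbb L_0}\int_{\Omega\cap\bR}\bigl|G\bigl(\chi(\tau^{v_1}z_1,\dots,\tau^{v_m}z_m)\bigr)\bigr|\,\frac{{\rm d}\tau}{|\tau|}\gtrsim1 .
\]

Integrate this inequality over our set of $z$ against $\prod_e{\rm d}z_e/|z_e|$. This measure is invariant under coordinatewise multiplication, and $\chi$ distorts it by a bounded factor. We get
\[
\bE\bigl[|G(x)|;\,x\in\cB\bigr]\gtrsim\bP\{x\in\chi(\cB'),\ \Xi(x)\in\cN\}.
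\]
Summation over the good boxes yields $\bE|G(x)|\gtrsim\frac1{10}-\frac2{100}-\frac1{100}$. \hfill$\Box$

\section{Thick patches}\label{sec:thick}

In this section we prove Lemma~\ref{lem:increment} when $A=A_i$ is a thick patch, with inner vertices $I$ and boundary $B$. Put $b=|B|$, and fix a vertex $o\in I$.

\subsection{Making the patch nearly degenerate}

Choose a spanning tree $T_0$ of $I$, a spanning tree $T\supset T_0$ of $A$, and one more edge $e_*\in A\setminus T$. The remaining $m$ edges of $A$ are the switches. Since $3|I|\le2|A|$,
\[
m=|A|-|I|-b\ge\tfrac13|A|-b\ge13b>2(4b+2).
\]
Take $L$ and $c_1$ from Lemma~\ref{lem:signs} with $p=4b+2$ and $d=4m$.

Let $x=(x_e)$ be the vector of the variables $\tan(\kappa_e/2)$ on the switches, and let $y$ be the vector of phases on $T\cup\{e_*\}$. Define a new probability measure $\bQ$ by keeping the law of $\omega$ and choosing the phases on $A$ independently as follows:
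\begin{itemize}
\item $x$ is log-uniform on $[a,a+L]$;
\item the phases on $T_0$ are uniform on $[\delta_2,2\delta_2]$, those on $T\setminus T_0$ are uniform on $[\delta_1,2\delta_1]$, and $\kappa_{e_*}$ is uniform on $[\frac12,1]$.
\end{itemize}
The parameters are chosen in the order $\theta,a,\delta_1,\delta_2$, with
\begin{equation}\label{eq:param}
\theta\ll c_1^2,\qquad \theta\le\tfrac12,\qquad e^{a+L}\ll\theta,\qquad\delta_1\ll\theta e^{a},\qquad\delta_2\le\delta_1 .
\end{equation}
They will depend only on the patch. Thus ${\rm d}\bQ/{\rm d}\bP$ is a bounded function of the phases on $A$, with a bound depending only on the patch.

For a function $g$ on $I\cup B$, write $\|g\|=\max|g|$ and $\osc g=\osc_{I\cup B}g$. By \eqref{eq:form}, every switch satisfies
\begin{equation}\label{eq:switch}
|\fm_e[g]|\lesssim e^{-a}(\osc g)^2+e^{a+L}\|g\|^2 .
\end{equation}

\subsection{The index does not feel the switches}

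Let $M^\circ(y)$ be obtained from $M$ by deleting the terms $\fm_e$ of the switches. It does not depend on $x$.

\begin{lemma}\label{lem:index}
$\bE_\bQ|\ind M-\ind M^\circ(y)|\lesssim\theta$.
\end{lemma}

\noindent{\em Proof}: For $e=uv$ and $0<\kappa_e<\pi$, we have
\[
-\partial_{\kappa_e}\fm_e[g]\ge\kappa_e^{-2}(g(u)-g(v))^2+\tfrac14(g(u)+g(v))^2 .
\]
Apply this to the edges of $T$ and to $e_*$. It shows that both $M^\circ((1-\theta)y)-M^\circ(y)$ and $M^\circ(y)-M^\circ((1+\theta)y)$ are at least $c\theta\bigl(\delta_1^{-1}(\osc g)^2+\|g\|^2\bigr)$. By \eqref{eq:param} and \eqref{eq:switch}, the forms $M$ and $M^\circ(y)$ both lie between $M^\circ((1+\theta)y)$ and $M^\circ((1-\theta)y)$. Hence
\[
|\ind M-\ind M^\circ(y)|\le\ind M^\circ((1+\theta)y)-\ind M^\circ((1-\theta)y).
\]
For fixed $\omega$, the oscillation of the function $y\mapsto\ind M^\circ(y)$ is at most $|I|+b$. The laws of $(1+\theta)y$ and $(1-\theta)y$ are $O(\theta)$-close in total variation. So the right-hand side has expectation $O(\theta)$. \hfill$\Box$

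\subsection{The eigenfunction keeps its sign on the patch}

By \eqref{eq:param} and \eqref{eq:switch},
\[
M_A[g]\ge c\delta_2^{-1}(\osc_Ig)^2+c\delta_1^{-1}(\osc g)^2-C\|g\|^2 .
\]
If $g$ vanishes on $B$, then $\osc g\ge\|g\|$. So $M_I$ is positive definite, and the extension $g$ of given boundary values minimizes $M_A$. Comparing it with the function that vanishes on $I$, we get
\begin{equation}\label{eq:osc}
\osc_Ig\lesssim\sqrt{\delta_2/\delta_1}\,\max_B|g| .
\end{equation}
This determines the sign of $f$ on $I$, provided that $f(o)$ is not abnormally small. We have to exclude that uniformly over all graphs that may surround the patch.

\begin{lemma}\label{lem:normal}
There exists $\lambda>0$, depending only on the patch, $a$ and $\delta_1$, such that, for $\delta_2$ below a threshold depending on the same data, and for $\e=0$,
\[
\bQ\bigl\{|f(o)|>2\lambda\max_B|f|\bigr\}\ge0.45 .
\]
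\end{lemma}

\noindent{\em Proof}: Fix the phases outside $A$. Let $f_1,f_2$ be the two eigenfunctions, and let $\Pi$ be the coordinate projection onto $\{v_1,v_2\}$. By \eqref{eq:ON}, $(M-{\rm i}\Pi)f_j=\zeta_j$, where $\zeta_1,\zeta_2$ is an orthonormal basis of $\bC^{\{v_1,v_2\}}$. Eliminate all the vertices outside $B$, which is almost surely possible by the argument in (b). We obtain
\[
(\mathcal H+\Lambda_A)f_j|_B=\mathcal T_0\zeta_j ,
\]
where the matrices $\mathcal H$ and $\mathcal T_0$ do not depend on the phases on $A$, and $\operatorname{Im}\mathcal H\le0$. Put $d_B=\diag(\deg_Ah)_{h\in B}$ and $X=(\mathcal H-{\rm i}d_B)^{-1}$. Then $\|X\|\le1$, and
\[
f_j|_B=\mathcal R\,\mathcal T\zeta_j,\qquad\text{where}\quad\mathcal R=\bigl(1+X(\Lambda_A+{\rm i}d_B)\bigr)^{-1},\quad\mathcal T=X\mathcal T_0\neq0 .
\]
Let $\mathfrak l$ be the linear functional that takes boundary values to the value of their extension at $o$. We claim that, for suitable $\lambda$ and all small $\delta_2$,
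\begin{equation}\label{eq:claim}
\bQ\bigl\{\mathcal R\text{ exists and }|\mathfrak l\,\mathcal Rw|>3\lambda\|\mathcal R\|\bigr\}\ge0.9
\end{equation}
for every matrix $X$ with $\|X\|\le1$ and every unit vector $w\in\bC^B$.

Granting this, choose $w=\mathcal T\zeta/\|\mathcal T\|$, where $\zeta$ is a unit vector with $|\mathcal T\zeta|=\|\mathcal T\|$. On the event in \eqref{eq:claim},
\[
|f_1(o)|^2+|f_2(o)|^2=\|\mathfrak l\,\mathcal R\,\mathcal T\|^2>9\lambda^2\|\mathcal R\|^2\|\mathcal T\|^2 ,
\]
while $\max_B|f_j|\le\|\mathcal R\|\,\|\mathcal T\|$. So at least one of the two eigenfunctions satisfies the required inequality, and the lemma follows.

Suppose that \eqref{eq:claim} fails along a sequence with $\lambda\to0$ and $\delta_2\to0$. We may assume that the matrices and the vectors converge to some $X$ and $w$. As $\delta_2\to0$ with the phases on $A\setminus T_0$ fixed, the minimizers of $M_A$ converge to the minimizer among functions constant on $I$. Consequently,
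\[
\mathfrak l\to\mathfrak l^0=\gamma^{\tt t}/\alpha,\qquad
\Lambda_A\to\Lambda^0=\diag\Bigl(\sum_{e\ni h}\cot\kappa_e\Bigr)_{h\in B}-\gamma\gamma^{\tt t}/\alpha .
\]
Here $\gamma_h=\sum_{e\ni h}1/\sin\kappa_e$, the sums are over edges of $A$, and $\alpha$ is the sum of $\cot\kappa_e$ over the edges from $I$ to $B$ and of $-2\tan(\kappa_e/2)$ over the edges within $I$ that are not in $T_0$.

These limits are rational functions of $z_e=e^{{\rm i}\kappa_e}$. At $z=0$ we have $\alpha\ne0$ and $\Lambda^0=-{\rm i}d_B$, while $\gamma_h=-2{\rm i}\sum_{e\ni h}z_e+O(|z|^2)$. So the limit $\mathcal R^0$ of $\mathcal R$ is the identity at $z=0$, and
\[
\mathfrak l^0\mathcal R^0w=-\frac{2{\rm i}}{\alpha(0)}\sum_{h\in B}w_h\sum_{e\ni h}z_e+O(|z|^2)
\]
does not vanish identically. The phases on $A\setminus T_0$ have a density that does not depend on $\delta_2$. Hence, almost surely, $\mathcal R^0$ exists and $\mathfrak l^0\mathcal R^0w\neq0$. Then the probability in \eqref{eq:claim} tends to $1$ along our sequence, a contradiction. \hfill$\Box$

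\medskip
Now fix $\delta_2$ so small that Lemma~\ref{lem:normal} applies and that \eqref{eq:osc} gives $\osc_Ig\le\lambda\max_B|g|$. Consider the event
\[
\mathcal G=\bigl\{|f(o)|>\lambda\max_B|f|\bigr\}.
\]
On $\mathcal G$, the function $f$ has constant sign on $I$. For all sufficiently small $\e>0$, we have $\bQ(\mathcal G)\ge0.4$.

\subsection{Proof of Lemma~\ref{lem:increment} for thick patches}

Put $\Phi=\nu_{\cE\setminus(A\cup\{e_0\})}(f)-\ind M^\circ(y)$. This is a function of $\fd$, $y$, and the phases on $A_{i+1},\dots,A_n$. The variable $\nu_A(f)$ is $\cF_i$-measurable. Hence $\Delta_i=G-\bE[\ind M-\ind M^\circ(y)\,|\,\cF_i]$, where
\[
G=\nu_A(f)+\bE[\Phi\,|\,\cF_i]-\bE[\widehat\sigma_\e\,|\,\cF_{i-1}] .
\]
Since ${\rm d}\bQ/{\rm d}\bP$ is $\cF_i$-measurable, Lemma~\ref{lem:index} yields
\begin{equation}\label{eq:DG}
\bE_\bQ|\Delta_i-G|\lesssim\theta .
\end{equation}

Fix $\omega$ and $y$, and let us check that $G$ has the form \eqref{eq:G} with
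\[
\Xi(x)=\bigl(Z|_B,\ Y_i,\ Z(o)\bigr)\in\bR^{4b+2}.
\]
By Cramer's rule and (a), the entries of $Z$ and of $Y_i=(M_AZ)|_B$ are ratios of polynomials in $x$ of degree at most $4m$, with a common denominator. By Lemma~\ref{lem:frozen}(i), $\fd$ is a function of $\Xi$. Then so are $f|_B$, $f(o)$ and $\bE[\widehat\sigma_\e\,|\,\cF_{i-1}]$. In particular, $\mathcal G=\{\Xi\in\cN\}$ for a Borel set $\cN$. On $\mathcal G$, the signs of $f$ at all the vertices of $A$ are functions of $\Xi$. Therefore $\nu_A(f)$ equals $\frac12\sum_es_e(\Xi)\sgn x_e$ plus a function of $\Xi$.

It remains to look at $\bE[\Phi\,|\,\cF_i]$. By (a),
\[
\det\Lambda'\cdot\det M_I\cdot\prod_ex_e=\langle\mathbf c,\mathbf x\rangle ,
\]
where $\mathbf x$ is the vector of all monomials of degree at most $2$ in each $x_e$, and the vector $\mathbf c$ depends only on the other phases. The factor $\det M_I\prod_ex_e$ cancels in \eqref{eq:cond}, which becomes
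\[
\bE[\Phi\,|\,\cF_i]=\frac{\int\Phi\,\langle\mathbf c,\mathbf x\rangle^2\,{\rm d}\pi_\fd}{\int\langle\mathbf c,\mathbf x\rangle^2\,{\rm d}\pi_\fd}\,.
\]
The vectors $\mathbf x$ for which the denominator is finite form a linear subspace. On it, both integrals are quadratic forms in $\mathbf x$, with coefficients depending only on $\fd$ and $y$. Extending these forms to the whole space, we get a ratio of polynomials in $x$ of degree at most $4m$, with coefficients depending on $\Xi$. The other functions of $\Xi$ can be absorbed into its numerator. This proves \eqref{eq:G}.

Since $\bQ(\mathcal G)\ge0.4$, we have $\bQ(\mathcal G\,|\,\omega,y)\ge\frac1{10}$ with probability at least $\frac13$. Lemma~\ref{lem:signs} then gives $\bE_\bQ|G|\ge c_1/3$. By \eqref{eq:DG} and the choice of $\theta$, we obtain $\bE_\bQ|\Delta_i|\ge c_1/4$; here we assume, as we may, that $c_1\le1$. Since ${\rm d}\bQ/{\rm d}\bP$ is bounded, $\bE[\Delta_i^2]\ge c$. \hfill$\Box$

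\section{Bundles}\label{sec:bundles}

Consider a patch $A$, not necessarily thick, with inner vertices $I$ and boundary $B$. For phases $\kappa$ on $A$ and $g\in\bR^B$, extended to $I$, put
\[
s(\kappa,g)=\nu_A(g)-\ind M_I .
\]

\begin{lemma}\label{lem:bundle}
There exist $N$ and $c>0$, depending only on the isomorphism type of the patch, with the following property. Let $\kappa^1,\dots,\kappa^N$ be independent uniform phases on $A$, and let $X=\sum_l\Lambda_A(\kappa^l)$. Then, for any measurable functions $g$ and $F$,
\[
\bE\Bigl[\Bigl(\sum_{l=1}^Ns(\kappa^l,g(X))-F(X)\Bigr)^2\Bigr]\ge c .
\]
\end{lemma}

\noindent{\em Proof}: Fix $h\in B$ and a spanning tree of $I\cup\{h\}$. Some edge $e_*\in A$ is not in this tree: either the patch is a single edge, or the tree has a leaf in $I$, whose degree is at least $3$. Let $O_h^\pm$ be the set where the phases on the tree lie in $[\delta,2\delta]$, $\pm\kappa_{e_*}\in[1,2]$, and all other phases lie in $[1,2]$.

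Take $\delta$ small, and suppose that $|g(h)|=\max_B|g|$. As in \eqref{eq:osc}, on $O_h^\pm$ the matrix $M_I$ is positive definite, and $|g-g(h)|\lesssim\sqrt\delta\,|g(h)|$ on $I$. So $s(\cdot,g)$ is constant on each of $O_h^+$ and $O_h^-$, and the two constants differ by $1$. It is also constant on $-O_h^+$, since $M_A(-\kappa)=-M_A(\kappa)$.

Let $\mathcal W$ be the linear span of the values of $\Lambda_A$. The partial derivatives of $\Lambda_A$ at interior points of $O_h^+$ span $\mathcal W$. Indeed, a linear functional of $\Lambda_A$ which is constant on $O_h^+$ is constant everywhere, and then it vanishes, because $\Lambda_A$ is odd. Hence, for large $n'$, the map
\[
(\kappa^1,\dots,\kappa^{2n'})\mapsto\sum_l\Lambda_A(\kappa^l),\qquad(O_h^+)^{n'}\times(-O_h^+)^{n'}\to\mathcal W,
\]
is a submersion at some interior point of the form $(\kappa,-\kappa)$, where its value is $0$. So the image of the Lebesgue measure dominates a multiple of the Lebesgue measure on a ball in $\mathcal W$ centred at $0$. Replacing $n'$ by a large multiple, we make this ball as large as we wish, for all $h$ simultaneously.

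Put $N=2n'+1$. Let $E_h^\pm$ be the event that the first $n'$ phase vectors lie in $O_h^+$, the next $n'$ lie in $-O_h^+$, and the last lies in $O_h^\pm$. Since $\Lambda_A$ is bounded on $O_h^\pm$, for large $n'$ we get
\[
\bP\{E_h^\pm,\ X\in{\rm d}X\}\ge c\,{\rm d}X\qquad\text{on the unit ball of }\mathcal W .
\]
Given $X$ in this ball, choose $h$ at which $|g(X)|$ is maximal. The sum $\sum_ls(\kappa^l,g(X))$ is then constant on each of $E_h^+$ and $E_h^-$, with two values that differ by $1$. One of them is at distance at least $\frac12$ from $F(X)$. \hfill$\Box$

\medskip\noindent{\em Proof of Lemma~\ref{lem:increment} for bundles}: Let $A_i$ be a bundle, and let $\kappa^1,\dots,\kappa^N$ be the phases on its patches. The index of a symmetric matrix is the sum of the indices of an invertible principal submatrix and of its Schur complement. Eliminating the inner vertices of $A_i$, we therefore get
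\[
\widehat\sigma_\e=\sum_{l=1}^Ns(\kappa^l,f|_{B_i})+\Phi ,
\]
where $\Phi$ is a function of $\fd$, $\Lambda_i$, and the phases on $A_{i+1},\dots,A_n$. The same is true of $\det\Lambda'$. By Lemma~\ref{lem:frozen}, for fixed $\omega$ the quantities $f|_{B_i}$, $\bE[\Phi\,|\,\cF_i]$ and $\bE[\widehat\sigma_\e\,|\,\cF_{i-1}]$ are functions of $\Lambda_i=X$. So Lemma~\ref{lem:bundle} gives $\bE[\Delta_i^2\,|\,\omega]\ge c$. \hfill$\Box$

\section{Graphs with an excluded minor contain many blocks}\label{sec:many}

We use two classical properties of graphs with no $K_t$ minor.
\begin{itemize}
\item \emph{There is an integer $\mu=\mu(t)\ge2$ such that each simple minor with $n$ vertices has at most $\mu n$ edges} \cite{Mad}. For planar graphs, Euler's formula gives $\mu=3$.
\item \emph{For each $\delta>0$ there is $r_0=r_0(t,\delta)$ such that, after deleting at most $\delta|\mathcal V|$ vertices, all connected components have at most $r_0$ vertices.} This follows by iterating the separator theorem of \cite{AST}, as in \cite{LT}.
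\end{itemize}

\begin{lemma}\label{lem:many}
For each $t$ there is $r$ such that, in every sufficiently large admissible graph with no $K_t$ minor, at least half of the edges are covered by edge-disjoint blocks with at most $r$ edges each.
\end{lemma}

\noindent{\em Proof}: Take a small $\delta$. Let $\mathcal X$ consist of the deleted vertices and of all vertices of degree greater than $1/\delta$. Then $|\mathcal X|\le3\delta|\cE|$. The components of $\Gamma\setminus\mathcal X$, together with the edges that have both ends in $\mathcal X$, define a partition of $\cE$ into patches. Their boundaries lie in $\mathcal X$, and each has at most $r_0/\delta$ edges. The thick patches are blocks. Call any other patch \emph{wide} if $|B|\ge2\mu$, and \emph{narrow} otherwise.

Suppose that there are $n_w$ wide patches. Contract the inner vertices of each of them to a point. This produces a simple bipartite minor with $\sum|B|$ edges, the sum being over the wide patches. Thus
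\[
\sum|B|\le\mu(n_w+|\mathcal X|)\le\tfrac12\sum|B|+\mu|\mathcal X| .
\]
Since they are not thick, the wide patches contain at most $84\mu|\mathcal X|$ edges in total.

Next, we count the distinct boundaries of narrow patches. Start with the edgeless graph on $\mathcal X$, and go through the narrow patches in any order. If the boundary of a patch contains two vertices that are not yet adjacent, use the patch to join them. The resulting graph is a simple minor of $\Gamma$, so at most $\mu|\mathcal X|$ patches are used. The boundary of each unused patch is a clique in this graph. Every subgraph of it has a vertex of degree at most $2\mu$, so there are at most $4^\mu|\mathcal X|$ non-empty cliques.

A narrow patch has fewer than $84\mu$ edges. So, for each boundary, the number of isomorphism types of narrow patches and the corresponding numbers $N$ are bounded in terms of $t$ alone. Group the patches of each boundary and type into bundles, leaving fewer than $N$ of them ungrouped. Altogether, at most $C(t)|\mathcal X|\le3C(t)\delta|\cE|$ edges lie outside the blocks. Since $C(t)$ does not depend on $\delta$, it remains to take $\delta=1/(6C(t))$. \hfill$\Box$

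\section{Putting the pieces together: proof of the theorem}\label{sec:end}

Fix an edge $e_0$. By Lemma~\ref{lem:many}, the graph contains at least $|\cE|/(2r)\ge\beta/(2r)$ edge-disjoint blocks with at most $r$ edges each. Discard the one that contains $e_0$, if there is one, and denote the others by $A_1,\dots,A_n$. They belong to a finite list of isomorphism types, which depends only on $t$.

The martingale increments $\Delta_i$ are orthogonal. Hence, by Lemma~\ref{lem:increment},
\[
\Var[\widehat\sigma_0]=\lim_{\e\to0}\Var[\widehat\sigma_\e]\ge\sum_{i=1}^n\liminf_{\e\to0}\bE[\Delta_i^2]\ge c(t)\,n .
\]
By \eqref{eq:three}, the standard deviations of $\sigma_{e_0}$ and $\widehat\sigma_0$ differ by at most $3$. So, for $\beta\ge\beta_0(t)$,
\[
\Var[\sigma_{e_0}]\ge\frac{c(t)}{8r}\,\beta .
\]
This holds for every $e_0$, and the theorem follows from the summary in Section~\ref{subsec:BG}. \hfill$\Box$

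\section{The case of lattices}

The excluded minor was needed only in Lemma~\ref{lem:many}. When the degrees are bounded, the second of the two properties quoted there is enough by itself.

\begin{itemize}
\item \emph{Consider a family of admissible graphs with degrees at most $d$. Suppose that, for each $\delta>0$, there is $r_0$ such that every graph in the family can be split into components with at most $r_0$ vertices by deleting at most $\delta|\mathcal V|$ vertices. Then $\Var[\sigma]\ge c\beta$ for all graphs in the family with large $\beta$ and for all rationally independent lengths.}
\end{itemize}
Indeed, let $\mathcal X$ be the set of deleted vertices, and form the patches as before. Each vertex of $\mathcal X$ lies on the boundary of at most $d$ patches. So the patches that are not thick contain at most $42d|\mathcal X|$ edges. For $\delta=1/(84d)$, the thick patches cover at least half of the edges, and the argument of Section~\ref{sec:end} applies without change. This covers the periodic lattices $(\bZ/N\bZ)^k$ in each fixed dimension $k\ge2$, where we delete equally or nearly equally spaced hyperplanes.

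In a sparse expander of large girth there are no blocks of bounded size, since every small patch has a boundary comparable to its number of edges. For such graphs our method gives nothing.

\end{document}
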